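# Radiation and self-stabilization of wavepackets in the binary discrete nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the binary discrete nonlinear Schrödinger equation with linear inter-species coupling on the infinite lattice. Simulations by Makarov and Uleysky indicate that chaos ceases once a wavepacket splits into localized and ballistic fractions. We prove that such splitting forces the stabilization, for any nonzero hopping rate and any nonlinearity, Rabi frequency and finite norm. On every analytic curve of initial states, the states that split and still have a positive Lyapunov exponent form a set of Hausdorff dimension zero. The localized fraction may have any square-summable power tail and need not consist of solitons. If the interaction is confined to finitely many sites, the conclusion holds with no assumption on the solution. The mechanism is a rigidity theorem: two localized solutions cannot diverge from each other exponentially.

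## 1. Introduction

The binary discrete nonlinear Schrödinger equation (DNLSE) models a two-species Bose–Einstein condensate in an optical lattice, with an external field converting one species into the other. At strong nonlinearity it supports solitons dominated by one species [2, 3]. Makarov and Uleysky [1] followed their formation numerically for three initial states and small Gaussian perturbations of them. For two of these states the finite-time Lyapunov exponent dropped after a chaotic transient, while part of the condensate left as ballistic waves. They called this self-stabilization. The third state remained weakly unstable throughout the computation.

It has long been argued that a chaotic breather should radiate, since its continuous spectrum should overlap the phonon band [4]. The rigorous results closest to this idea concern regular motion. They include the destruction of periodic and quasiperiodic solutions by perturbations [5], attraction to stationary states for one oscillator coupled to a field [6], and asymptotic stability of small bound states for higher-power nonlinearities [7]. For disordered lattices, the decay of the Lyapunov exponent has been studied numerically [8]. We know of no theorem that excludes persistent chaos for large wavepackets.

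In this paper we prove such a theorem. Its first ingredient is unique continuation at spatial infinity. Here we adapt the uniform weighted estimate of Kenig, Ponce and Vega [9], the decay argument of Froese and Herbst [10], and lattice commutator calculations of the kind used in [11, 12]. The second ingredient converts a positive exponent into pairs of diverging solutions. It follows the use of Pliss times and unstable discs in smooth dynamics [13–16], with the Schwarz lemma providing the distortion control.

Section 2 contains the model and the statements. Section 3 shows that localized solutions cannot diverge exponentially. Section 4 applies this to families of initial conditions, and Section 5 discusses the scope of the result.

## 2. Basic equations

Let $\psi_n=(a_n,b_n)\in\mathbb C^2$, $n\in\mathbb Z$, be the amplitudes of the two species. With $\hbar=1$ they obey

$$i\dot\psi_n=-\frac J2(\psi_{n+1}+\psi_{n-1})-\frac\Omega2\sigma\psi_n+g_nF(\psi_n),\tag{1}$$

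where $\sigma(a,b)=(b,a)$ and $F(a,b)=(|a|^2a,|b|^2b)$. All coefficients are real, and $J\neq0$. We consider two settings:

- the *uniform lattice* $g_n\equiv g$, which is the model of [1];
- the *open lattice*, where $g_n=0$ for $|n|\ge M$ and the other $g_n$ are arbitrary. This is a finite nonlinear lattice attached to linear leads.

The $\ell^2$ norm $\|\psi\|$ is conserved, so solutions are global.

Let $\theta\mapsto u(\theta)\in\ell^2$ be a real-analytic curve of initial states, with solutions $\psi(t;\theta)$. Its Lyapunov exponent is

$$\lambda(\theta)=\limsup_{t\to\infty}\frac1t\ln\|\partial_\theta\psi(t;\theta)\|.$$

For a line $u+\theta v$, this is the exponent used in [1] with initial perturbation $v$.

Put $\langle n\rangle=1+|n|$. We say that the trapped fraction of a solution is *localized* if, for some $K_0$ and some $p>1/2$,

$$\limsup_{t\to\infty}|\psi_n(t)|<K_0\langle n\rangle^{-p}\quad\text{for all }n.\tag{2}$$

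This covers every square-summable power envelope. The amplitude of the escaping fraction is

$$A_\infty=\lim_{R\to\infty}\ \limsup_{t\to\infty}\ \sup_{|n|\ge R}|\psi_n(t)|.$$

A solution *splits* if (2) holds and $A_\infty=0$. The escaping fraction may carry any part of the norm.

**Theorem 1.** *Let $u(\theta)$ be any real-analytic curve in $\ell^2$.*

*(a) On the uniform lattice, the set of $\theta$ for which the solution splits and $\lambda(\theta)>0$ has Hausdorff dimension zero. More generally, for $A\ge0$ and $\Lambda>0$,*

$$\dim_H\{\theta:\ (2)\text{ holds},\ A_\infty\le A,\ \lambda(\theta)>\Lambda\}\le |g|A^2/\Lambda .$$

*(b) On the open lattice, the entire set $\{\theta:\lambda(\theta)>0\}$ has Hausdorff dimension zero.*

Part (a) rests on the following rigidity property.

**Theorem 2.** *Let $\psi,\psi'$ solve (1), and suppose that $|\psi_n(t)|,|\psi_n'(t)|\le K_0\langle n\rangle^{-p}$ for all $n$ and all $t\in\mathbb R$, where $p>1/2$. If $\|\psi(t)-\psi'(t)\|=O(e^{\gamma t})$ as $t\to-\infty$ for some $\gamma>0$, then $\psi=\psi'$.*

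Rescaling time, and replacing $\psi_n$ by $(-1)^n\psi_n$ if necessary, we set $J=1$. The letter $K$ denotes constants that may change from line to line. Define

$$(Uf)_n=f_{n+1},\quad (Nf)_n=nf_n,\quad C=\frac{U+U^{-1}}2,\quad D=\frac{U-U^{-1}}{2i},\quad P=\partial_t-iC.$$

The operators $C$ and $D$ commute, and $[N,iC]=D$.

The rotation $\tilde\psi=e^{-i\Omega\sigma t/2}\psi$ removes the Rabi term and preserves each $|\psi_n|$. Hence the difference $w=\tilde\psi-\tilde\psi'$ of two solutions satisfies

$$|(Pw)_n|\le\tfrac32|g_n|\,(|\psi_n|^2+|\psi'_n|^2)\,|w_n|.\tag{3}$$

In particular, if $w$ vanishes for all times at two adjacent sites, then $w\equiv0$.

For complex numbers $a,a'=m\pm d/2$ one has $\operatorname{Im}\big[\bar d\,(|a|^2a-|a'|^2a')\big]=-\operatorname{Im}(\bar md)^2$. This gives

$$\frac d{dt}\|w\|^2\le2\sum_n|g_n|\max(|\psi_n|,|\psi'_n|)^2\,|w_n|^2.\tag{4}$$

Finally, let $\varphi(t,n)$ be a real weight and $\Delta_n=\varphi(t,n+1)-\varphi(t,n)$. Then $e^\varphi Pe^{-\varphi}=\partial_t-\mathcal A-\mathcal S$, where

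$$\begin{aligned}(\mathcal Af)_n&=\tfrac i2(\cosh\Delta_n\,f_{n+1}+\cosh\Delta_{n-1}\,f_{n-1}),\\(\mathcal Sf)_n&=\varphi_tf_n+\tfrac1{2i}(\sinh\Delta_n\,f_{n+1}-\sinh\Delta_{n-1}\,f_{n-1}).\end{aligned}\tag{5}$$

The operator $\mathcal A$ is antisymmetric and $\mathcal S$ is symmetric.

## 3. Dynamics of the localized fraction

Sections 3.1–3.4 prove Theorem 2. With $\delta=2p-1>0$, its hypotheses give

$$|(Pw)_n|\le\varepsilon_n|w_n|,\qquad \varepsilon_n=K\langle n\rangle^{-1-\delta},\qquad |w_n|\le K\langle n\rangle^{-p},\qquad \|w(t)\|\le K\min(1,e^{\gamma t}).$$

We will show that $w$ decays in space faster than any exponential, and then that it vanishes. The decay is recorded by the set

$$\mathcal D=\Big\{(\eta,\kappa):\ \int_{\mathbb R}\sum_{n\ge0}e^{2(\kappa n-\eta t)}|w_n(t)|^2\,dt<\infty\Big\},$$

which is convex by Hölder's inequality.

### 3.1. Exponential tail of the difference

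Choose $\beta>0$ and $n_0$ with $\sinh\beta+\sup_{|n|>n_0}\varepsilon_n\le\gamma/2$. For the bounded weight $m_n=\min(e^{\beta n},L)$, formula (5) yields

$$\frac d{dt}\|mw\|\le\frac\gamma2\|mw\|+K\|w\|,$$

with $K$ independent of $L$. Since $\|mw\|\le KLe^{\gamma t}$, we may integrate from $t=-\infty$. Letting $L\to\infty$, we obtain

$$\|e^{\beta n}w(t)\|\le Ke^{\gamma t},\qquad t\in\mathbb R.\tag{6}$$

### 3.2. Absence of a ballistic front

We next replace the growth rate $\gamma$ in (6), for $t>0$, by an arbitrarily small one. The tool is a lattice version of the estimate in [9].

**Lemma 1.** *Let $\mu,\kappa_0>0$, define $\kappa(t)$ by $\coth\kappa(t)=\coth\kappa_0+t/\mu$, and put $\varphi=\kappa(t)(n+a)-b$ with $a,b\in\mathbb R$. Suppose that $y$ vanishes for $n<0$, and that $e^{\beta'n}y\in C^1([0,t_1];\ell^2)$ for some $\beta'>\kappa_0$. Then*

$$\sup_{[0,t_1]}\|e^\varphi y\|\le\|e^\varphi y\|_{t=0}+\|e^\varphi y\|_{t=t_1}+\int_0^{t_1}\|e^\varphi Py\|\,dt.$$

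*Proof.* By (5), the function $f=e^\varphi y$ satisfies

$$\dot f=\big[\dot\kappa(N+a)+\sinh\kappa\,D+i\cosh\kappa\,C\big]f+e^\varphi Py .$$

We have $\dot\kappa=-\sinh^2\kappa/\mu$. Thus $\Theta=\mu/\sinh\kappa$ obeys $\dot\Theta=\cosh\kappa$ and $\dot\kappa\Theta=-\sinh\kappa$. Since $e^{-i\Theta C}Ne^{i\Theta C}=N+\Theta D$, the unitary substitution $f=e^{i\Theta C}\check f$ makes the equation diagonal:

$$\partial_t\check f=\dot\kappa\,(N+a)\check f+e^{-i\Theta C}e^\varphi Py .$$

Integrate the components with $n+a\ge0$ forward from $0$, and the others backward from $t_1$. Both evolutions are contractions because $\dot\kappa<0$. ∎

Fix $\kappa_0=\beta/2$ and a small speed $c>0$. We use the weight

$$\varphi=\kappa(t)\,(n-\xi(t)),\qquad \xi(t)=c\mu\Big(\frac1{\kappa(t)}-\frac1{\kappa_0}\Big),$$

which has the form required in Lemma 1. Here $\xi(0)=0$ and $\dot\xi=c\sinh^2\kappa/\kappa^2$. Therefore $ct\le\xi(t)\le c_1t$, where $c_1=c\sinh^2\kappa_0/\kappa_0^2$.

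Let $\chi$ be smooth, with $0\le\chi\le1$, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. For large $T$ put

$$y_n(t)=\chi\Big(\frac n{c(t+T)}\Big)w_n(t).$$

The regularity needed in Lemma 1 follows from (6) and the equation by interpolation. We estimate the terms of the lemma in turn.

First, $\|e^\varphi\chi Pw\|\le K(t+T)^{-1-\delta}\|e^\varphi y\|$. Fix $T$ so large that this coefficient has integral at most $1/2$ over $t\ge0$.

Second, the commutator $[P,\chi]w$ is supported in $c(t+T)/2-1\le n\le c(t+T)+1$. There $\varphi\le\kappa_0(cT+1)$, the commutator has coefficients $O((t+T)^{-1})$, and the $\ell^2$ norm of $w$ is $O((t+T)^{-\delta/2})$. Hence $\int_0^\infty\|e^\varphi[P,\chi]w\|\,dt\le K$, independently of $\mu$.

Third, for fixed $\mu$ the endpoint term tends to zero as $t_1\to\infty$. Indeed, $\varphi\le\kappa(t)n$. On $n\le2\gamma t/\kappa_0$ the weight stays bounded, because $t\kappa(t)\to\mu$, while $\|y(t)\|\to0$. By (6), the remaining sites contribute $O(e^{-\gamma t})$.

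Lemma 1 now gives $\sup_{t\ge0}\|e^\varphi y\|\le K$, uniformly in $\mu$. Let $\mu\to\infty$ at fixed $t$, so that $\kappa(t)\to\kappa_0$. Fatou's lemma gives $\|e^{\kappa_0(n-c_1t)}y(t)\|\le K$. The same weight is bounded on the support of $w-y$, so

$$\|e^{\kappa_0n}w(t)\|\le Ke^{\kappa_0c_1t},\qquad t\ge0.$$

The speed $c$ was arbitrary. Using (6) for $t\le0$, we conclude that

$$(\eta,\kappa)\in\mathcal D\quad\text{whenever }0<\eta<\gamma,\ \ \kappa\le\kappa_0.\tag{7}$$

### 3.3. Improvement of the decay rate

Fix $\eta_0$ with $0<\eta_0<\min(\gamma,\sinh\kappa_0)$.

**Lemma 2.** *The point $(\eta_0,\kappa)$ belongs to $\mathcal D$ for every $\kappa$.*

*Proof.* Suppose that $\kappa_*=\sup\{\kappa:(\eta_0,\kappa)\in\mathcal D\}$ is finite. By (7) and convexity, every point $(\eta_0,\kappa)$ with $\kappa<\kappa_*$ is interior to $\mathcal D$.

Choose $\rho_0>0$ so small that the closed disc $\mathcal B$ of radius $3\rho_0$ centred at $(\eta_0,\kappa_1)$, where $\kappa_1=\kappa_*-\rho_0$, lies in the region

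$$0<\eta<\gamma,\qquad \eta<\sinh\kappa .\tag{8}$$

Let $\rho\in(0,\rho_0]$ be the radius of the largest open disc with this centre contained in $\mathcal D$. We will enlarge that disc.

For $r=\sqrt{t^2+n^2}$, $0<\epsilon<\rho/2$ and $L>0$, put

$$\varphi=\kappa_1n-\eta_0t+G(r),\qquad G(r)=(\rho-\epsilon)r+2\epsilon L(1-e^{-r/L}).$$

Then $|G'-\rho|\le\epsilon$ and $|G''|\le2\epsilon/r$. Consequently $(-\varphi_t,\varphi_n)\in\mathcal B$, where subscripts on $\varphi$ denote partial derivatives. The second and third derivatives of $\varphi$ are $O(r^{-1})$ and $O(r^{-2})$, uniformly in $L$.

*A weighted inequality.* Let $f\in H^1(\mathbb R;\ell^2)$ be supported in $n\ge R$, with $R$ large. In this proof, norms and scalar products are those of $L^2(\mathbb R;\ell^2)$. Expanding the square and integrating by parts gives

$$\|e^\varphi Pe^{-\varphi}f\|^2\ge\|\mathcal Sf\|^2+\langle f,Qf\rangle,\qquad Q=\partial_t\mathcal S+[\mathcal S,\mathcal A].\tag{9}$$

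Write $\kappa=\varphi_n$, and let $O(r^{-k})$ also denote finite sums of shifts with coefficients of that size. From (5),

$$\partial_t\mathcal S=\varphi_{tt}+\varphi_{tn}\cosh\kappa\,D+O(r^{-2}),\qquad[\varphi_t,\mathcal A]=\varphi_{tn}\cosh\kappa\,D+O(r^{-2}).$$

With $s_n=\sinh(\Delta_{n+1}-\Delta_n)$, the remaining commutator is

$$\begin{aligned}[\mathcal S-\varphi_t,\mathcal A]&=\tfrac14(\sinh2\Delta_n-\sinh2\Delta_{n-1})-\tfrac14(s_nU^2+U^{-2}s_n)\\&=\varphi_{nn}(D^2+\sinh^2\kappa)+O(r^{-2}).\end{aligned}$$

Hence

$$Q=\varphi_{tt}+2\varphi_{tn}\cosh\kappa\,D+\varphi_{nn}(D^2+\sinh^2\kappa)+O(r^{-2}).$$

Put $m=-\varphi_t/\sinh\kappa$. Formula (5) gives $Df=mf+\mathcal Sf/\sinh\kappa+O(r^{-1})f$. Move one factor of $D^2$ to the other side of the scalar product, and substitute this expression. The result is

$$\langle f,Qf\rangle\ge\langle f,qf\rangle-K\big(\|r^{-1}f\|\,\|\mathcal Sf\|+\|r^{-1/2}\mathcal Sf\|^2+\|r^{-1}f\|^2\big),$$

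where

$$q=\operatorname{tr}(\mathsf M\operatorname{Hess}\varphi),\qquad \mathsf M=\begin{pmatrix}1&m\cosh\kappa\\ m\cosh\kappa&m^2+\sinh^2\kappa\end{pmatrix}.$$

We have $\det\mathsf M=\sinh^2\kappa-\varphi_t^2$. By (8), the matrix $\mathsf M$ is bounded and uniformly positive definite over $\mathcal B$. The Hessian has eigenvalues $G'/r\ge\rho/(2r)$ and $G''\ge-2\epsilon/r$. We can therefore fix $\epsilon$ so small that $q\ge2c_0/r$ with $c_0>0$. For large $R$ the error terms are absorbed in (9), and

$$\|e^\varphi Pe^{-\varphi}f\|^2\ge c_0\|r^{-1/2}f\|^2,\tag{10}$$

uniformly in $L$.

*Application to $w$.* Choose $\alpha>0$ with $\kappa_1\alpha+2\rho_0(1+\alpha)<3\rho_0$. Recall that $3\rho_0<\min(\eta_0,\gamma-\eta_0)$ and $\|w(t)\|_{\ell^2}\le K\min(1,e^{\gamma t})$. It follows that

$$e^\varphi|w|\le K_R\,e^{-c'|t|}\quad\text{on }\ 0\le n\le R+\alpha|t|+3,\tag{11}$$

with $c'>0$, uniformly in $L$.

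Let $\chi_1=\min\{1,\max(0,n-R-\alpha|t|)\}$ and $f=\chi_1e^\varphi w$. For finite $L$, the weight $e^\varphi$ is bounded by a finite sum of exponentials $Ke^{\kappa n-\eta t}$ with $(\eta,\kappa)$ in the open disc of radius $\rho$. Thus $f$ is square integrable. By the equation, so is $\partial_tf$.

On the support of $\chi_1$ we have $\varepsilon_n\le K/r$, and (11) controls the commutator $[P,\chi_1]w$. Inequality (10) therefore gives

$$c_0\|r^{-1/2}f\|^2\le K\|r^{-1}f\|^2+K_R .$$

Fix $R$ large enough to absorb the first term on the right, and let $L\to\infty$. Since $G(r)$ increases to $(\rho+\epsilon)r$, monotone convergence and (11) show that $\mathcal D$ contains the open disc of radius $\rho+\epsilon$. This contradicts the choice of $\rho$. ∎

### 3.4. Vanishing of the difference

Let $y_n=\|e^{-\eta_0t}w_n\|_{L^2(\mathbb R)}$. By Lemma 2, $e^{\kappa n}y_n\to0$ as $n\to+\infty$, for every $\kappa$. On the line $\operatorname{Im}\omega=\eta_0$, the transforms $\hat w_n(\omega)=(2\pi)^{-1/2}\int e^{i\omega t}w_n\,dt$ have $L^2$ norms $y_n$ and satisfy

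$$\hat w_{n+1}+\hat w_{n-1}+2\omega\hat w_n=2i\,\widehat{(Pw)}_n .$$

Define $z(\omega)$ by $z+z^{-1}=-2\omega$ and $|z|<1$, and put $d_n=\hat w_{n+1}-z\hat w_n$. Then $d_{n-1}=z\big(d_n-2i\widehat{(Pw)}_n\big)$, so that

$$\|d_n\|_{L^2}\le2\sum_{j>n}\varepsilon_jy_j .$$

Fix $n_1\ge0$ with $\sum_{j>n_1}\varepsilon_j\le1/8$, and let $\kappa\ge1$. Where $|z|\le e^{-\kappa}$, solve $\hat w_{n+1}=z\hat w_n+d_n$ forward from $n_1$. Elsewhere, solve it backward from infinity. In both cases,

$$e^{\kappa n}|\hat w_n|\le e^{\kappa n_1}|\hat w_{n_1}|+\sum_{j\ge n_1}e^{\kappa(j+1)}|d_j|,\qquad n\ge n_1 .$$

The finite quantity $Y=\sup_{n\ge n_1}e^{\kappa n}y_n$ therefore satisfies

$$Y\le e^{\kappa n_1}y_{n_1}+\frac{2Y}{1-e^{-1}}\sum_{j>n_1}\varepsilon_j\le e^{\kappa n_1}y_{n_1}+\frac Y2 .$$

Thus $y_n\le2e^{-\kappa(n-n_1)}y_{n_1}$. Letting $\kappa\to\infty$ gives $w_n\equiv0$ for $n>n_1$. By (3), $w\equiv0$, and Theorem 2 is proved. ∎

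### 3.5. The open lattice

With linear leads, conservation of the norm replaces assumption (2). The idea of deriving a spectral gap in this way comes from [6]. Fix a Schwartz function $h(t)$ whose Fourier transform has compact support in $(-\frac12,\frac12)$ and is positive on $(-\frac14,\frac14)$.

**Lemma 3.** *On the open lattice the following statements hold.*

*(i) Every solution satisfies $(h*\tilde\psi_n)(t)\to0$ as $t\to\infty$, for each $n\ge M$.*

*(ii) If two solutions satisfy $h*w_M=h*w_{M+1}=0$, and $\|w(t)\|=O(e^{\gamma t})$ as $t\to-\infty$ with $\gamma>0$, then they coincide.*

*Proof.* (i) Let $\zeta(t)=\int c(\omega)e^{i\omega t}d\omega$, where $c\in C_c^\infty((-\frac12,\frac12);\mathbb C^2)$. For $j\ge n$ put

$$Z_j(t)=\int_0^\pi c(\cos k)\sin\big((j-n)k\big)\,e^{it\cos k}\,dk .$$

Then $Z_n=0$, $Z_{n+1}=\zeta$, and $(PZ)_j=0$ for $j>n$. Parseval's identity gives $\|Z(t)\|\le K\|\zeta\|_{L^2}$. Since also $(P\tilde\psi)_j=0$ for $j>n$,

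$$\frac d{dt}\sum_{j>n}\langle Z_j,\tilde\psi_j\rangle=\frac i2\langle\zeta,\tilde\psi_n\rangle .$$

Hence $\big|\int\langle\zeta,\tilde\psi_n\rangle\,dt\big|\le K\|\psi\|\,\|\zeta\|_{L^2}$. By duality, $h*\tilde\psi_n\in L^2(\mathbb R)$. This function is Lipschitz, so it tends to zero.

(ii) For $n=M,M+1$, the transform $\hat w_n$ is holomorphic in $0<\operatorname{Im}\omega<\gamma$ and is $O(1/\operatorname{Im}\omega)$ near the real axis. Its distributional boundary value vanishes on $(-\frac14,\frac14)$. A holomorphic function of polynomial growth whose boundary value vanishes on an interval is identically zero [17, Theorem 3.1.15]. Thus $w_M=w_{M+1}=0$, and (3) gives $w\equiv0$. ∎

### 3.6. Divergence at late times

We now put both rigidity statements into a form that concerns a finite time interval. Fix a bound $B$ for the norm.

On the uniform lattice, also fix $K_0$, $p>1/2$, $R$ and $A_1>0$, and put $\gamma_0=|g|A_1^2$. Call a solution *$S$-settled at time $t$* if

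$$|\psi_n(t)|\le K_0\langle n\rangle^{-p}\ \text{ for }|n|\le S,\qquad |\psi_n(t)|\le A_1\ \text{ for }|n|\ge R.$$

On the open lattice, put $R=M$ and $\gamma_0=0$. Call a solution *$S$-settled at time $t$* if $|(h*\tilde\psi_n)(t)|\le1/S$ for $n=M,M+1$. This condition does not depend on the time origin used in the Rabi rotation.

**Lemma 4.** *For every $\gamma>\gamma_0$ and $\epsilon>0$ there is an $S$ with the following property. Let two solutions of norm at most $B$ be $S$-settled throughout $[t_0-S,t_0+S]$, and let*

$$\|w(t_0-s)\|\le2e^{-\gamma s},\qquad 0\le s\le S .$$

*Then $\|w(t_0)\|\le\epsilon$.*

*Proof.* Otherwise there are counterexamples with $S\to\infty$ and $t_0=0$. All amplitudes are uniformly bounded and uniformly Lipschitz in time. A subsequence therefore converges at every site, locally uniformly in time.

The two limits solve (1) and have norm at most $B$. By Fatou's lemma, their distance is at most $2e^{\gamma t}$ for $t\le0$. They satisfy the hypotheses of Theorem 2 or of Lemma 3(ii), so they coincide.

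Along the subsequence, $\sum_{|n|<R}|w_n|^2$ thus tends to zero locally uniformly in time. By (4), on $[-S,0]$,

$$\frac d{dt}\|w\|^2\le2\gamma_0\|w\|^2+K\sum_{|n|<R}|w_n|^2 .$$

Integration over $[-s,0]$ gives $\limsup\|w(0)\|\le2e^{(\gamma_0-\gamma)s}$ for every fixed $s$. For large $s$ this contradicts $\|w(0)\|>\epsilon$. ∎

## 4. Sampling of initial conditions

We now prove Theorem 1. The Hausdorff dimension of a countable union is the supremum of the dimensions of its members, which allows several reductions.

Fix $\Lambda>0$. In case (a), fix $A_1>A$, and fix $K_0,p,R$ from countable sets. Let $E$ be the set of parameters for which $\lambda>\Lambda$, condition (2) holds with these constants, and $\limsup_{t\to\infty}\sup_{|n|\ge R}|\psi_n|<A_1$. In case (b), let $E=\{\lambda>\Lambda\}$.

For every $S$, each solution with $\theta\in E$ is $S$-settled at all sufficiently late times. This follows from the definition in case (a), and from Lemma 3(i) in case (b). It suffices to prove

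$$\dim_HE\le\gamma/\Lambda\quad\text{for every }\gamma>\gamma_0.\tag{12}$$

Indeed, one then lets $\gamma\downarrow\gamma_0$ and $A_1\downarrow A$. The zero-dimensional statements follow by taking the union over $\Lambda=1,\frac12,\frac13,\dots$

### 4.1. Perturbation of initial conditions

Written in real and imaginary parts, (1) is a polynomial differential equation on $\ell^2(\mathbb Z;\mathbb R^4)$. We extend it to $\ell^2(\mathbb Z;\mathbb C^4)$.

After subdividing and rescaling the parameter, we may assume that $\theta\in[0,1)$ and that $u$ is holomorphic within distance $2$ of this interval, with $\|u\|\le B$ and $\|du/d\zeta\|\le1$ there. Let $L_0$ be a Lipschitz constant of the vector field on the complex ball of radius $B+2$.

For $j\ge0$, let $\tau_j=\tau_j(\theta)$ be the supremum of the times $T$ such that, for all complex $\zeta$ with $|\zeta-\theta|<2^{-j}$, the solution exists on $[0,T]$ and

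$$\|\psi(t;\zeta)-\psi(t;\theta)\|\le1,\qquad 0\le t\le T .$$

Thus $\tau_j$ is the prediction time at precision $2^{-j}$. It is nondecreasing in $j$, and $\psi(t;\cdot)$ is holomorphic in the disc for $t\le\tau_j$.

If the supremum of this distance over the disc equals $d$ at a time $t\le\tau_j$, then Gronwall's inequality gives

$$\tau_j\ge t+L_0^{-1}\ln(1/d).\tag{13}$$

In particular, $\tau_j\ge j\ln2/L_0$.

### 4.2. Lyapunov analysis

Put $\nu=\ln2/\gamma$. Call the scale $j$ *expanding for $\theta$* if $\tau_j<\infty$ and

$$\tau_j-\tau_i\le\nu(j-i)\quad\text{for all }0\le i\le j .$$

The next statement is a form of the Pliss lemma [13].

**Lemma 5.** *If $\lambda(\theta)>\Lambda$, then for infinitely many $k$ at most $(k+1)\gamma/\Lambda$ of the scales $1,\dots,k$ fail to be expanding.*

*Proof.* Take a large $t$ with $\|\partial_\theta\psi(t;\theta)\|>e^{\Lambda t}$, and let $k=\lfloor\Lambda t/\ln2\rfloor$. If $\tau_k\ge t$, Cauchy's estimate would bound this derivative by $2^k\le e^{\Lambda t}$. Hence $\tau_k<t<(k+1)\ln2/\Lambda$.

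The sequence $j-\tau_j/\nu$ increases by at most $1$ at each step. It equals its running maximum exactly at the expanding scales. Therefore at least $k-\tau_k/\nu$ of the scales $1,\dots,k$ are expanding. ∎

Define

$$c=\tfrac12e^{-2\nu L_0},$$

and choose an integer $N_0$ with $(8/15)^{N_0}<c$. A function holomorphic and bounded by $1$ in $|z|<4$, with $N_0$ zeros in $[-1,1]$, has modulus at most $(8/15)^{N_0}$ in $|z|\le1$. This follows by dividing out the Blaschke factors.

Fix an integer $\ell\ge1$. By Montel's theorem there is an $\epsilon>0$ with the following property:

$(*)$ If $x(z)$ is holomorphic and bounded by $1$ in $|z|<4$, and $\max_{|z|\le1}|x|\ge c$, then $|x|$ cannot be at most $\epsilon$ at $N_0$ points of $[-1,1]$ whose mutual distances are at least $2^{-\ell}$.

Note that $N_0$ does not depend on $\ell$. Take $S$ from Lemma 4 for this $\epsilon$. Let $E_T$ consist of those $\theta\in E$ whose solutions are $S$-settled for all $t\ge T$. Then $E=\bigcup_{T\in\mathbb N}E_T$.

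**Lemma 6.** *For each $T$ there is a $j_0$ with the following property. Let $I$ be a dyadic interval of length $2^{-j}$ with $j\ge j_0$, and let $j$ be expanding for some $\theta\in E_T\cap I$. Then $E_T$ meets at most $2N_0$ of the dyadic subintervals of $I$ of length $2^{-j-\ell}$.*

*Proof.* Put $t_0=\tau_{j-2}(\theta)$. By (13), we can choose $j_0\ge2+S/\nu$ so large that $t_0\ge T+S$. The map

$$X(z)=\psi(t_0;\theta+2^{-j}z)-\psi(t_0;\theta)$$

is holomorphic and bounded by $1$ in $|z|<4$. Since $\tau_j-t_0\le2\nu$, inequality (13) gives $\sup_{|z|<1}\|X(z)\|\ge2c$. Hence for a suitable unit vector $e$, the function $x=\langle e,X\rangle$ satisfies the hypotheses of $(*)$.

Let $\theta'\in E_T\cap I$ and $0\le s\le S$, and put $i=j-\lfloor s/\nu\rfloor$. Because $j$ is expanding, $\tau_i\ge\tau_j-s\ge t_0-s$. The Schwarz lemma in the disc of radius $2^{-i}$ gives

$$\|\psi(t_0-s;\theta')-\psi(t_0-s;\theta)\|\le2^{i-j}\le2e^{-\gamma s}.$$

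Lemma 4 now shows that $|x(2^j(\theta'-\theta))|\le\epsilon$.

By $(*)$, the set $E_T\cap I$ cannot contain $N_0$ points with mutual distances at least $2^{-j-\ell}$. If it met more than $2N_0$ subintervals, taking a point from every second one would give such a collection. ∎

### 4.3. Dimension of the unstable set

We construct a tree of dyadic intervals. Its roots are the intervals of length $2^{-j_0}$, each given mass $1$. For an interval $I$ of length $2^{-j}$ in the tree there are two cases:

- If $j$ is expanding for some point of $E_T\cap I$, the children of $I$ are its subintervals of length $2^{-j-\ell}$ that meet $E_T$. By Lemma 6 there are at most $2N_0$ of them.
- Otherwise, the children of $I$ are its two halves.

The mass of $I$ is shared equally among its children.

Let $\theta\in E_T$, and take a large $k$ from Lemma 5. Follow the branch containing $\theta$ to its first interval $I$ of length at most $2^{-k}$. This branch has at most $k/\ell+1$ steps of the first kind. Steps of the second kind occur only at scales that are not expanding for $\theta$. Therefore

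$$\operatorname{mass}(I)\ge2^{-(k+1)\gamma/\Lambda}(2N_0)^{-k/\ell-1}\ge|I|^d$$

for any fixed $d>\gamma/\Lambda+\ell^{-1}\log_2(2N_0)$, once $k$ is large.

Thus every point of $E_T$ lies in arbitrarily short tree intervals with $|I|^d\le\operatorname{mass}(I)$. Among those shorter than a prescribed length, select the maximal ones. They are disjoint and cover $E_T$, and $\sum|I|^d\le2^{j_0}$. Hence $\dim_HE_T\le d$.

Taking the union over $T$ gives $\dim_HE\le\gamma/\Lambda+\ell^{-1}\log_2(2N_0)$. Letting $\ell\to\infty$ proves (12), and with it Theorem 1. ∎

### 4.4. Monte-Carlo sampling

**Corollary.** *Perturb all amplitudes of any initial state by independent nondegenerate complex Gaussian variables with summable variances, as in [1]. Let $\delta\psi(t)$ solve the linearized equation with a fixed, finitely supported initial value $v\ne0$. Then*

$$\lim_{t\to\infty}\frac1t\ln\|\delta\psi(t)\|=0$$

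*almost surely on the open lattice, and for almost every realization that splits on the uniform lattice.*

*Proof.* All the events involved are Borel. Conditioned on the amplitudes outside the support of $v$, the initial state $u$ has a finite-dimensional density. Apply Theorem 1 to each line parallel to $v$. Fubini's theorem shows that the upper limit is almost surely at most zero in the stated cases.

Conservation of the norm gives $\operatorname{Re}\langle\psi(t),\delta\psi(t)\rangle=\operatorname{Re}\langle u,v\rangle$. The right-hand side is almost surely nonzero, so $\|\delta\psi(t)\|$ is bounded below. ∎

## 5. Results and discussion

In [1], ballistic emission and the decline of the Lyapunov exponent were observed together in a few examples. Theorem 1 proves that splitting implies stabilization, for all parameters and outside a set of dimension zero. The trapped fraction may contain any number of peaks, in either species, with arbitrary internal motion. The argument uses only its spatial decay.

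The theorem also bears on the state that remained weakly unstable in [1]. For almost every realization that splits, the time average of that instability must tend to zero, however long the transient lasts.

An exceptional set is unavoidable. A linearly unstable stationary soliton, such as a symmetric one beyond the symmetry-breaking point [3], splits trivially and has a positive exponent in its unstable direction. However, the exceptional states cannot form a fractal of positive dimension on any analytic curve. This is reminiscent of doubly transient chaos in dissipative systems [18], although (1) is Hamiltonian.

The limits of the result should be kept in mind. On the uniform lattice, splitting is a hypothesis. It is a weak form of soliton resolution [19], and we do not prove it. Part (a) allows escaping pulses, and then shows that $\lambda\le|g|A_\infty^2$ for almost every parameter satisfying (2). On the open lattice no hypothesis is needed. The proof gives no bound on the duration of the transient, allows subexponential growth of perturbations, and does not determine the species of the resulting solitons.

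### 5.1. Conclusions

The following statements have been proved:

- two distinct solutions bounded by a square-summable power envelope cannot diverge from each other exponentially;
- on the uniform lattice, wavepackets that split have no positive Lyapunov exponent, apart from a set of Hausdorff dimension zero on each analytic curve;
- on any finite nonlinear lattice with linear leads, the same holds without the splitting assumption;
- under Gaussian sampling, the Lyapunov exponent in these cases is exactly zero with probability one.

## References

[1] D.V. Makarov, M.Yu. Uleysky, Chaos-assisted formation of immiscible matter-wave solitons and self-stabilization in the binary discrete nonlinear Schrödinger equation, arXiv:1512.02806.

[2] M.Yu. Uleysky, D.V. Makarov, Dynamics of BEC mixtures loaded into the optical lattice in the presence of linear inter-component coupling, arXiv:1311.2381.

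[3] G. Herring, P.G. Kevrekidis, B.A. Malomed, R. Carretero-González, D.J. Frantzeskakis, Symmetry breaking in linearly coupled dynamical lattices, Phys. Rev. E 76 (2007) 066606.

[4] S. Flach, C.R. Willis, Discrete breathers, Phys. Rep. 295 (1998) 181.

[5] I.M. Sigal, Non-linear wave and Schrödinger equations I. Instability of periodic and quasiperiodic solutions, Commun. Math. Phys. 153 (1993) 297.

[6] A.I. Komech, A.A. Komech, Global attractor for a nonlinear oscillator coupled to the Klein–Gordon field, Arch. Ration. Mech. Anal. 185 (2007) 105.

[7] P.G. Kevrekidis, D.E. Pelinovsky, A. Stefanov, Asymptotic stability of small bound states in the discrete nonlinear Schrödinger equation, SIAM J. Math. Anal. 41 (2009) 2010.

[8] B. Senyange, B. Many Manda, Ch. Skokos, Characteristics of chaos evolution in one-dimensional disordered nonlinear lattices, arXiv:1809.03173.

[9] C.E. Kenig, G. Ponce, L. Vega, On unique continuation for nonlinear Schrödinger equations, Commun. Pure Appl. Math. 56 (2003) 1247.

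[10] R. Froese, I. Herbst, Exponential bounds and absence of positive eigenvalues for N-body Schrödinger operators, Commun. Math. Phys. 87 (1982) 429.

[11] A. Fernández-Bertolin, L. Vega, Uniqueness properties for discrete equations and Carleman estimates, arXiv:1509.08545.

[12] P. Jaming, Yu. Lyubarskii, E. Malinnikova, K.-M. Perfekt, Uniqueness for discrete Schrödinger evolutions, arXiv:1505.05398.

[13] V.A. Pliss, On a conjecture of Smale, Differ. Uravn. 8 (1972) 268.

[14] J.F. Alves, V. Pinheiro, Topological structure of (partially) hyperbolic sets with positive volume, arXiv:math/0603148.

[15] D. Burguet, Entropy of physical measures for $C^\infty$ smooth systems, arXiv:1812.04308.

[16] S. Ben Ovadia, D. Burguet, Generalized $u$-Gibbs measures for $C^\infty$ diffeomorphisms, arXiv:2506.18238.

[17] L. Hörmander, The Analysis of Linear Partial Differential Operators I, Springer, 1983.

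[18] A.E. Motter, M. Gruiz, G. Károlyi, T. Tél, Doubly transient chaos: the generic form of chaos in autonomous dissipative systems, arXiv:1310.4209.

[19] A. Soffer, Soliton dynamics and scattering, Proc. International Congress of Mathematicians, Madrid, 2006, Vol. III, p. 459.
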